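\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Linear Groups with Uncountable Profinite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group of integer matrices can share its finite quotients with
continuum many finitely generated residually finite groups. One example is a
finitely generated subgroup of a direct product of two free groups, and thus of
$\SL_4(\Z)$. Another is a finitely presented subgroup of some $\SL_n(\Z)$. For
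every Turing degree, each of them embeds in a finitely generated residually
finite group whose word problem has that degree, by a map that induces an
isomorphism of profinite completions.
\end{abstract}

\maketitle

\section*{Introduction}

A basic way of measuring how much of an infinite group is recorded in its finite
quotients is to count the groups that these quotients fail to tell apart from
it. We use the terminology of \cite{GZ}.

\begin{defn}
The \emph{genus} of a finitely generated residually finite group $P$ is the set
of isomorphism classes of finitely generated residually finite groups $\Lambda$
whose profinite completion $\widehat\Lambda$ is isomorphic to $\widehat P$.
\end{defn}

A genus has at most $2^{\aleph_0}$ elements, and Pyber \cite{Pyber} showed that
this bound is attained. Further examples are due to Nekrashevych \cite{Nek}, and
to Nikolov and Segal \cite{NS}, who found soluble ones. Recently Vankov
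\cite{Vankov} obtained torsion-free examples, which are of type $\mathrm{FP}_2$
but are not finitely presented.

This article answers the question of whether a \emph{linear} group can have
uncountable genus. As far as we know, none of the genera just mentioned contains
a linear group.

Let us recall why one might expect the answer to be negative. By Hilbert's basis
theorem there are only countably many finitely generated commutative rings, and
thus only countably many finitely generated groups of matrices over commutative
rings. Suppose that $P\leq\SL_n(\Z)$ has the congruence subgroup property, in
the sense that $\widehat P$ embeds in $\SL_n(\widehat\Z)$. Then every group in
the genus of $P$ is a group of matrices over $\widehat\Z$, and the genus is
countable. Soluble subgroups of $\SL_n(\Z)$ are polycyclic, and for polycyclic
groups there is the finiteness theorem of Grunewald, Pickel and Segal
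\cite{GPS}.

Fibre products do provide linear groups of infinite genus \cite{BRS,BR}. But the
groups obtained there are subgroups of a fixed countable group, so only
countably many of them are finitely generated. In an uncountable genus, all but
countably many members have to be non-linear. Whether the genus of a linear
group can contain even one non-linear group was listed as unknown in Bridson's
survey \cite{Survey}, and such a group was recently constructed by Jang
\cite{Jang}.

Write $\mathcal F_2$ for the free group of rank two. We prove the following two
theorems.

\begin{thm}\label{thm:free}
There exists a finitely generated subgroup $P$ of
$\mathcal F_2\times\mathcal F_2$, and thus of $\SL_4(\Z)$, whose genus has
cardinality $2^{\aleph_0}$.
\end{thm}

\begin{thm}\label{thm:fp}
For some $n$, there exists a finitely presented subgroup $P$ of $\SL_n(\Z)$
whose genus has cardinality $2^{\aleph_0}$.
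\end{thm}

In both cases we obtain a more precise statement:
\begin{itemize}
\item[$(*)$] \emph{For every Turing degree $\mathbf d$, the group $P$ is a
subgroup of a finitely generated residually finite group $\Lambda$ whose word
problem has degree $\mathbf d$, and the inclusion induces an isomorphism
$\widehat P\to\widehat\Lambda$.}
\end{itemize}

The proof has two steps. We first take for $P$ a fibre product over a group $Q$
whose finite residual has a large Schur multiplier $M$. Although $P$ does not
contain $M$, it can be enlarged, without changing its finite quotients, to a
residually finite group in which $M$ is a normal subgroup. This step rests on
the method of Platonov and Tavgen' \cite{PT}, which was developed in
\cite{BL,BG}, and in which universal central extensions were used by Bridson
\cite{Schur}.

We then adjoin to $M$ an infinite sum of idempotents, indexed by an arbitrary
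set of integers. The idea of varying a module while keeping its finite images
fixed was used by Nikolov and Segal \cite{NS}, with different modules. That of
writing a set of integers into a residually finite group by means of the
lamplighter group goes back to Dyson \cite{Dyson}.

Section \ref{sec:equiv} describes two ways of enlarging a group that preserve
its profinite completion. Section \ref{sec:modules} attaches a module to each
set of integers, and Section \ref{sec:Q} introduces the group $Q$. In Section
\ref{sec:main} we prove Theorems \ref{thm:free} and \ref{thm:fp}, and draw two
consequences.

All modules are right modules, $x^g$ stands for $g^{-1}xg$, and homology has
integer coefficients.

\section{Profinite equivalences}\label{sec:equiv}

Say that an inclusion of groups $X\leq Y$ is a \emph{profinite equivalence} if
every morphism from $X$ to a finite group extends in exactly one way to $Y$.
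This amounts to saying that $\widehat X\to\widehat Y$ is an isomorphism.

To obtain uniqueness, it is enough to check that $\chi(X)=\chi(Y)$ for every
morphism $\chi$ from $Y$ to a finite group. Indeed, if $\chi_1,\chi_2:Y\to T$
agree on $X$, this shows that $(\chi_1,\chi_2)$ maps $Y$ into the diagonal of
$T\times T$.

\subsection{Fibre products}

Given epimorphisms $G_1\to Q$ and $G_2\to Q$, the fibre product
$G_1\times_Q G_2$ is the group of pairs $(g_1,g_2)$ whose two entries have the
same image in $Q$. A group is of \emph{type $\mathrm F_3$} if it has a
classifying space with finite $3$-skeleton.

\begin{fact}\label{fact:123}
\leavevmode
\begin{enumerate}
\item If $G_1$ and $G_2$ are finitely generated and $Q$ is finitely presented,
then $G_1\times_QG_2$ is finitely generated.
\item If $G_1$ and $G_2$ are finitely presented, $Q$ is of type $\mathrm F_3$,
and the kernel of $G_1\to Q$ is finitely generated, then $G_1\times_QG_2$ is
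finitely presented.
\end{enumerate}
\end{fact}

For (1), take lifts of generators of $G_1$ and of $G_2$, together with the pairs
$(r,1)$, where $r$ runs over a finite set that normally generates the kernel of
$G_1\to Q$. Point (2) is the Asymmetric 1-2-3 Theorem of Bridson, Howie, Miller
and Short \cite{BHMS}.

A group is \emph{superperfect} if its first and second homology groups vanish.
By the universal coefficient theorem, every central extension of such a group
splits. The next proposition is a relative form of the criterion of Platonov
and Tavgen'.

\begin{prop}\label{prop:PT}
Let $\theta:\Phi\to E$ be an epimorphism, and let $N\leq D$ be normal subgroups
of $E$. Suppose that $D/N$ is superperfect and has no non-trivial finite
quotient. Then the inclusion
\[
E\times_{E/N}\Phi\ \leq\ E\times_{E/D}\Phi
\]
is a profinite equivalence.
\end{prop}

\begin{proof}
The section $f\mapsto(\theta(f),f)$ identifies the two groups with
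$N\rtimes\Phi$ and $D\rtimes\Phi$, where $\Phi$ acts by conjugation through
$\theta$.

If $\chi$ is a morphism from $D\rtimes\Phi$ to a finite group, then
$\chi(D)/\chi(N)$ is a finite quotient of $D/N$, so $\chi(D)=\chi(N)$. This
gives uniqueness.

Now let $\varphi$ be a morphism from $N\rtimes\Phi$ to a finite group, and put
$N_0=N\cap\ker\varphi$. This subgroup has finite index in $N$. It is
$\Phi$-invariant, and thus normal in $E$, because $\theta$ is onto. Let $C$ be
the kernel of the action of $D$ on $N/N_0$ by conjugation. Then $C$ is normal in
$E$, contains $N_0$, and has finite index in $D$. Since $D/NC$ is a finite
quotient of $D/N$, we have $D=NC$.

Thus $C/N_0$ maps onto $D/N$. The kernel $(C\cap N)/N_0$ of this map is central,
by the definition of $C$. As $D/N$ is superperfect, $C/N_0$ is the direct
product of this kernel and of a copy $S$ of $D/N$. The group $S$ is the derived
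subgroup of $C/N_0$, so it is normal in $E/N_0$. Since $S$ maps isomorphically
onto $D/N$, we obtain a $\Phi$-invariant decomposition
\[
D/N_0=(N/N_0)\times S.
\]
The first projection gives a morphism $D\rtimes\Phi\to(N/N_0)\rtimes\Phi$ that
extends the quotient map on $N\rtimes\Phi$. Since $\varphi$ factors through this
quotient map, it extends to $D\rtimes\Phi$.
\end{proof}

\subsection{Abelian normal subgroups}

\begin{prop}\label{prop:abelian}
Let $X\leq Y$, and let $M'$ be an abelian normal subgroup of $Y$ such that
$Y=XM'$. Put $M=X\cap M'$, and view $M$ and $M'$ as $X$-modules. Suppose that:
\begin{enumerate}
\item every morphism of $X$-modules from $M$ onto a finite module extends to
$M'$;
\item the module $M'/M$ has no non-zero finite quotient.
\end{enumerate}
Then $X\leq Y$ is a profinite equivalence.
\end{prop}

\begin{proof}
If $\chi$ maps $Y$ to a finite group, then $\chi(M')=\chi(M)$ by (2), so
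$\chi(Y)=\chi(X)$.

Let $\varphi$ map $X$ to a finite group. Then $\varphi(M)$ is a finite
$X$-module, and by (1) the restriction of $\varphi$ to $M$ extends to a morphism
of modules $\psi:M'\to\varphi(M)$. The map $xm\mapsto\varphi(x)\psi(m)$, for
$x\in X$ and $m\in M'$, is well defined because $\varphi$ and $\psi$ agree on
$M$. It is a group morphism because $\psi(m^x)=\psi(m)^{\varphi(x)}$.
\end{proof}

\subsection{Residual finiteness of extensions}

A group $G$ is \emph{good}, in the sense of Serre \cite{Serre}, if
$H^i(\widehat G,V)\to H^i(G,V)$ is bijective for every $i$ and every finite
$G$-module $V$. Finitely generated free groups are good. A module is
\emph{residually finite} if its submodules of finite index intersect trivially.
The following lemma is standard.

\begin{lem}\label{lem:good}
Let $M$ be an abelian normal subgroup of a group $E$. If $G=E/M$ is good and
residually finite, and if $M$ is a residually finite $G$-module, then $E$ is
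residually finite.
\end{lem}

\begin{proof}
It suffices to prove that $E/M_0$ is residually finite for each submodule $M_0$
of finite index in $M$. The class of $E/M_0$ in $H^2(G,M/M_0)$ comes from
$H^2(\widehat G,M/M_0)$. Thus $E/M_0$ is the pullback, along $G\to\widehat G$,
of a profinite extension of $\widehat G$. As $G\to\widehat G$ is injective,
$E/M_0$ embeds in that profinite group.
\end{proof}

\section{Modules attached to sets of integers}\label{sec:modules}

\subsection{The acting group}

Consider the ring
\[
\mathcal O=\F_2\bigl[z,\ z^{-1},\ (1+z)^{-1},\ (1+z+z^2)^{-1}\bigr],
\]
and let $B$ be the group of upper triangular matrices in $\SL_2(\mathcal O)$.

Bux \cite{Bux} proved that a Borel subgroup of a Chevalley group, taken over the
ring of $S$-integers of a global function field, is of type
$\mathrm F_{|S|-1}$. Here $S$ consists of four places, counting the one at
infinity, so $B$ is of type $\mathrm F_3$. Being finitely generated and linear,
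$B$ is residually finite.

For $n\geq0$, put
\[
t=\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix},\qquad
a_n=\begin{pmatrix}1&z^{2n}\\0&1\end{pmatrix}.
\]
Then $a_n=t^{-n}a_0t^n$, and $a_0$ and $t$ generate a lamplighter group. The
elements $a_n$, $n\geq 0$, form a basis of an elementary abelian $2$-group $U$,
which consists of the unitriangular matrices whose upper right entry lies in
$\F_2[z^2]$. In particular, one can decide whether a given element of $B$
belongs to $U$.

\subsection{Infinite sums of idempotents}

Let $R=\F_3[B]$, and let
\[
\widehat R=\varprojlim\F_3[B/B_0],
\]
where $B_0$ runs over the normal subgroups of finite index of $B$. As $B$ is
residually finite, $R$ is a subring of $\widehat R$.

The elements $p_n=(1+a_n)/2$ and $q_n=(1-a_n)/2$ are commuting idempotents of
$R$, with $p_nq_n=0$ and $p_n+q_n=1$. Define
\begin{align*}
\varepsilon_n&=q_0\,p_1\cdots p_n &&(n\geq0),\\
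e_n&=q_0\,p_1\cdots p_{n-1}\,q_n &&(n\geq1).
\end{align*}
These idempotents are non-zero, because the $a_n$ are independent. We have
$e_ie_j=0$ for $i\neq j$. Moreover $e_i\varepsilon_n=0$ for $i\leq n$, and
$e_i\varepsilon_n=e_i$ for $i>n$.

Consider a finite quotient $B/B_0$, in which $t$ has order $m$. There $a_m$ and
$a_0$ become equal, so $q_0p_m$ becomes zero. Therefore
\begin{equation}\label{eq:vanish}
\varepsilon_m\text{, and all the }e_i\text{ with }i>m\text{, vanish in }
\F_3[B/B_0].
\end{equation}
For any set $A$ of positive integers, the sum
\[
x_A=\sum_{i\in A}e_i
\]
thus converges in $\widehat R$. By continuity of multiplication,
\begin{equation}\label{eq:read}
e_ix_A=x_Ae_i=\begin{cases}e_i&\text{if }i\in A,\\0&\text{if }i\notin A,\end{cases}
\end{equation}
and, for every $n$,
\begin{equation}\label{eq:tail}
x_A=x_A\varepsilon_n+\sum_{i\in A,\ i\leq n}e_i.
\end{equation}
We define the $B$-module
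\[
R(A)=R+x_AR\ \subseteq\ \widehat R.
\]

\begin{lem}\label{lem:module}
Let $A$ be a set of positive integers.
\begin{enumerate}
\item The module $R(A)$ is residually finite.
\item Every morphism from $R$ to a finite $B$-module extends to $R(A)$.
\item The module $R(A)/R$ has no non-zero finite quotient.
\end{enumerate}
\end{lem}

\begin{proof}
The first point holds because $\widehat R$ is an inverse limit of finite
modules.

Let $V$ be a finite $B$-module, and let $B_0$ be the kernel of the action of $B$
on $V$. Any morphism $R\to V$ factors through $\F_3[B/B_0]$, so it extends to
$\widehat R$. This proves (2).

Suppose now that $V$ is a quotient of $R(A)/R$. It is generated by the image $v$
of $x_A$. By \eqref{eq:tail}, $v=v\varepsilon_n$ for all $n$, and by
\eqref{eq:vanish}, some $\varepsilon_n$ acts as zero on $V$. Thus $V=0$.
\end{proof}

\subsection{Recovering the set from the module}

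Call $A$ \emph{admissible} if both $A$ and its complement in the positive
integers are infinite.

\begin{lem}\label{lem:degree}
If $A$ is admissible, then the set of pairs $(\mu,\lambda)\in R\times R$ that
satisfy $\mu+x_A\lambda=0$ has the same Turing degree as $A$.
\end{lem}

\begin{proof}
By \eqref{eq:read}, $i$ belongs to $A$ if and only if $x_Ae_i\neq0$. This gives
one of the reductions.

Given $\lambda\in R$, we can effectively write $\lambda=\sum_j\lambda_jb_j$,
where the cosets $Ub_j$ are distinct and each $\lambda_j$ lies in $\F_3[U]$.
Compute an integer $n$ such that all the $\lambda_j$ are supported in
$\langle a_0,\dots,a_n\rangle$. Each of $a_0,\dots,a_n$ multiplies
$\varepsilon_n$ by $\pm1$, so $\varepsilon_n\lambda_j=c_j\varepsilon_n$ for some
$c_j\in\F_3$. Hence
\[
\varepsilon_n\lambda=\sum_jc_j\varepsilon_nb_j,\qquad
e_i\lambda=\sum_jc_je_ib_j\quad(i>n).
\]
In each of these sums the terms have disjoint supports. We are therefore in one
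of two cases, and we can tell which:
\begin{itemize}
\item[(a)] $\varepsilon_n\lambda=0$, and $e_i\lambda=0$ for all $i>n$;
\item[(b)] $\varepsilon_n\lambda\neq0$, and $e_i\lambda\neq0$ for all $i>n$.
\end{itemize}

In case (a), \eqref{eq:tail} gives $x_A\lambda=\sum_{i\in A,\,i\leq n}e_i\lambda$.
With an oracle for $A$, this element of $R$ can be computed and compared with
$-\mu$.

In case (b), we claim that $x_A\lambda\notin R$, so that
$\mu+x_A\lambda\neq0$. Suppose that $\kappa=x_A\lambda$ belongs to $R$. By
\eqref{eq:read}, $e_i\kappa=0$ for all $i\notin A$, while
$e_i\kappa=e_i\lambda\neq0$ for all $i\in A$ greater than $n$. As $A$ is
admissible, each of these occurs infinitely often. This contradicts the
alternative above, applied to $\kappa$ in place of $\lambda$.
\end{proof}

\section{A group with a large Schur multiplier}\label{sec:Q}

Our aim is now to find $R$ inside the Schur multiplier of a group that has no
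non-trivial finite quotient.

\subsection{A double of Higman's group}

Higman's group \cite{Higman} is
\[
H=\langle h_0,h_1,h_2,h_3\mid h_i^{h_{i+1}}=h_i^2,\ i\in\Z/4\Z\rangle.
\]
It has no non-trivial finite quotient. It is built from four copies of the
Baumslag--Solitar group $BS(1,2)$ by amalgamations over free groups of rank one
and two. In particular it has a finite classifying space, and
$\langle h_0,h_1\rangle\cong BS(1,2)$.

The group $H$ is superperfect. Indeed, its presentation complex has trivial
first homology and as many $2$-cells as $1$-cells, so its second homology is
also trivial.

The subgroup $W=\langle h_0,h_1^2\rangle$ is isomorphic to $BS(1,4)$, whose
abelianization is $\Z\oplus\Z/3\Z$. Let
\[
J=H*_WH.
\]
Then $J$ has a finite classifying space. It is generated by two copies of $H$,
so it is perfect and has no non-trivial finite quotient. The Mayer--Vietoris
sequence gives
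\[
H_2(J)\cong H_1(W)\cong\Z\oplus\Z/3\Z.
\]

\subsection{The groups $Q$ and $\widetilde Q$}

Put
\[
Q=J*B.
\]
This group is of type $\mathrm F_3$, since both factors are. The kernel $K$ of
the retraction $Q\to B$ is the free product of the conjugates $J^b$, $b\in B$,
and $Q=K\rtimes B$. Thus $K$ is perfect and has no non-trivial finite quotient.
As $B$ permutes the free factors of $K$ freely and transitively, we have an
isomorphism of $B$-modules
\begin{equation}\label{eq:M}
M:=H_2(K)\cong H_2(J)\otimes\Z[B]\cong\Z[B]\oplus R.
\end{equation}

Let $\widetilde K$ be the universal central extension of $K$ (see
\cite[\S5]{Milnor}). It is superperfect, and the kernel of $\widetilde K\to K$
is naturally isomorphic to $M$. By the universal property, the action of $B$ on
$K$ lifts to $\widetilde K$. We put
\[
\widetilde Q=\widetilde K\rtimes B.
\]

\begin{lem}\label{lem:Q}
The group $\widetilde Q$ maps onto $Q$ with kernel $M$, and it acts on $M$
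through $B$. The kernel $\widetilde K$ of $\widetilde Q\to B$ is superperfect
and has no non-trivial finite quotient.
\end{lem}

\begin{proof}
Only the last assertion remains to be proved. Since $\widetilde K/M=K$ has no
non-trivial finite quotient, $M$ maps onto every finite quotient of
$\widetilde K$. Such a quotient is both abelian and perfect, hence trivial.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The groups $\Lambda(A)$}

Fix an epimorphism $G\to Q$, where $G$ is a finitely presented, residually
finite and good group. Theorems \ref{thm:free} and \ref{thm:fp} will correspond
to two choices of $G$.

Let $E=G\times_Q\widetilde Q$. This group maps onto $\widetilde Q$, and it fits
in an exact sequence
\[
1\longrightarrow M\longrightarrow E\longrightarrow G\longrightarrow1.
\]
It is finitely generated, because $M$ is a finitely generated module. Choose an
epimorphism $\Phi\to E$ from a free group of finite rank. By composition, $\Phi$
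also maps onto $\widetilde Q$, $Q$ and $B$. Define
\[
P=G\times_Q\Phi,\qquad\Lambda=E\times_B\Phi.
\]
Both groups are finitely generated, by Fact \ref{fact:123}(1).

An element of $E\times_{\widetilde Q}\Phi$ is a triple $(g,q,f)$, where $q$ is
the image of $f$ in $\widetilde Q$, and where $g$ and $q$ have the same image in
$Q$. Forgetting $q$ thus gives an isomorphism
\begin{equation}\label{eq:P}
E\times_{\widetilde Q}\Phi\ \cong\ P.
\end{equation}
So $P$, which was defined as a subgroup of $G\times\Phi$, is also a subgroup of
$\Lambda$.

For a set $A$ of positive integers, put $M(A)=\Z[B]\oplus R(A)$. By
\eqref{eq:M}, this $B$-module contains $M$. Let $E(A)$ be the pushout of the
extension $E$ along $M\leq M(A)$, that is, the quotient of $E\ltimes M(A)$ by
the normal subgroup $\{(m,-m):m\in M\}$. It contains $E$ and $M(A)$, and
\[
E(A)=E\,M(A),\qquad E\cap M(A)=M,\qquad E(A)/M(A)=G.
\]
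In particular $E(A)$ maps onto $B$, through $G$. Finally, define
\[
\Lambda(A)=E(A)\times_B\Phi.
\]
We identify $M(A)$ with the normal subgroup $M(A)\times1$ of $\Lambda(A)$. It is
the kernel of the natural map $\Lambda(A)\to G\times\Phi$, and
\begin{equation}\label{eq:Lambda}
\Lambda(A)=\Lambda\,M(A),\qquad\Lambda\cap M(A)=M.
\end{equation}
The group $\Lambda$ acts on $M(A)$ through its quotient $B$.

\begin{prop}\label{prop:main}
Let $A$ be a set of positive integers.
\begin{enumerate}
\item $\Lambda(A)$ is finitely generated and residually finite.
\item The inclusion $P\leq\Lambda(A)$ is a profinite equivalence.
\item If $A$ is admissible, the word problem of $\Lambda(A)$ has the same Turing
degree as $A$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Lambda}, $\Lambda(A)$ is generated by $\Lambda$ and $x_A$, so it is
finitely generated. The module $\Z[B]$ is residually finite, since it embeds in
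the product of the finite modules $(\Z/k\Z)[B/B_0]$. The module $R(A)$ is
residually finite by Lemma \ref{lem:module}(1). Lemma \ref{lem:good} then shows
that $E(A)$ is residually finite, and so is the subgroup $\Lambda(A)$ of
$E(A)\times\Phi$. This proves (1).

Let $N$ and $D$ be the kernels of $E\to\widetilde Q$ and of $E\to B$. Then
$D/N\cong\widetilde K$, so Proposition \ref{prop:PT} applies, by Lemma
\ref{lem:Q}. In view of \eqref{eq:P}, it says that $P\leq\Lambda$ is a profinite
equivalence.

Next, $M(A)/M\cong R(A)/R$, and $\Lambda$ acts through $B$ on every quotient of
$M$ or of $M(A)/M$. Points (2) and (3) of Lemma \ref{lem:module} therefore give
the two hypotheses of Proposition \ref{prop:abelian} for the decomposition
\eqref{eq:Lambda}. Thus $\Lambda\leq\Lambda(A)$ is also a profinite equivalence,
and (2) follows.

We turn to (3). Fix a finite generating set $Y$ of $\Lambda$, and generate
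$\Lambda(A)$ by $Y\cup\{x_A\}$. From an integer $i$, one can write down a
product of conjugates of $x_A$ that represents $x_Ae_i$. By \eqref{eq:read}, it
is trivial if and only if $i\notin A$. So $A$ reduces to the word problem.

For the converse, note that $\Lambda$ maps onto $G$, so that $G$ has a finite
presentation $\langle Y\mid r_1,\dots,r_k\rangle$. When it is evaluated in $E$,
through the projection $\Lambda\to E$, the relator $r_j$ gives an element $m_j$
of $M$. These finitely many elements are built into the algorithm.

Let $w$ be a word in $Y\cup\{x_A\}$. The group $G\times\Phi$ is finitely
presented and residually finite, so it has solvable word problem
\cite{McKinsey}. If $w$ has a non-trivial image in $G\times\Phi$, we are done.
Otherwise, let $w_0$ be the word obtained from $w$ by deleting the letters
$x_A^{\pm1}$. Moving these letters to the right expresses $w$ as $w_0$ times a
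product of conjugates of $x_A^{\pm1}$ by words in $Y$. This product equals
$x_A\lambda$, for an element $\lambda$ of $R$ that we can compute.

The word $w_0$ is also trivial in $G\times\Phi$. By exhaustive search, we find
an equality
\[
w_0=\prod_l\bigl(r_{j_l}^{\delta_l}\bigr)^{g_l},\qquad\delta_l=\pm1,
\]
in the free group on $Y$. Then $w_0$ represents the element
$\sum_l\delta_lm_{j_l}\bar g_l$ of $M$, where $\bar g_l$ is the image of $g_l$
in $B$. Compute its two coordinates $(\nu,\mu)\in\Z[B]\oplus R$.

We conclude that $w=1$ if and only if $\nu=0$ and $\mu+x_A\lambda=0$. By Lemma
\ref{lem:degree}, this can be decided with an oracle for $A$.
\end{proof}

Every Turing degree contains an admissible set. Proposition \ref{prop:main} thus
shows that $P$ satisfies the statement $(*)$ of the introduction. There are
$2^{\aleph_0}$ Turing degrees, and the degree of the word problem is an
isomorphism invariant of finitely generated groups. Hence:

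\begin{cor}\label{cor:genus}
For every choice of $G$ as above, the group $P=G\times_Q\Phi$ satisfies $(*)$,
and its genus has cardinality $2^{\aleph_0}$.
\end{cor}

\subsection{Choosing the group $G$}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take for $G$ a free group of finite rank that maps onto $Q$. Both $G$ and $\Phi$
embed in $\mathcal F_2$, and $\mathcal F_2$ embeds in $\SL_2(\Z)$. So $P$ is a
finitely generated subgroup of $\mathcal F_2\times\mathcal F_2\leq\SL_4(\Z)$,
and Corollary \ref{cor:genus} applies to it.
\end{proof}

For Theorem \ref{thm:fp} we need the following known statement.

\begin{fact}\label{fact:Rips}
For every finitely presented group $Q$, there is an epimorphism $G\to Q$ with
finitely generated kernel, where $G$ is finitely presented, is good, and embeds
in $\GL_m(\Z)$ for some $m$.
\end{fact}

Indeed, Rips \cite{Rips} constructs an epimorphism with finitely generated
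kernel from a group $G$ that has a finite $C'(1/6)$ presentation. Such a group
is hyperbolic, and by Wise \cite{Wise} it acts properly and cocompactly on a
CAT(0) cube complex. By Agol \cite{Agol}, it is then virtually compact special.
Virtually compact special hyperbolic groups are linear over $\Z$ \cite{HW} and
good \cite{MZ}.

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Apply Fact \ref{fact:Rips} to $Q=J*B$. The resulting group $G$ is residually
finite, being a subgroup of $\GL_m(\Z)$, so Corollary \ref{cor:genus} applies.
Since $Q$ is of type $\mathrm F_3$, the group $P=G\times_Q\Phi$ is finitely
presented, by Fact \ref{fact:123}(2). It is a subgroup of
$\GL_m(\Z)\times\SL_2(\Z)$, which embeds in $\SL_{m+3}(\Z)$.
\end{proof}

\subsection{Two consequences}

Let $P$ be either of the groups just obtained. Its genus cannot be classified by
real invariants, in the following sense.

\begin{cor}
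There is no real-valued Borel function $c$ on the admissible sets such that
$c(A)=c(A')$ if and only if $\Lambda(A)\cong\Lambda(A')$.
\end{cor}

\begin{proof}
If $A$ and $A'$ differ by a finite set, then $x_A-x_{A'}\in R$, so $R(A)=R(A')$
and $\Lambda(A)=\Lambda(A')$. By Kolmogorov's zero-one law, $c$ would be
constant almost everywhere for the coin-tossing measure. But by Proposition
\ref{prop:main}(3), each fibre of $c$ lies in a single Turing degree, and is
thus countable.
\end{proof}

For a non-zero commutative ring $k$ and a group $\Gamma$, Grothendieck
\cite{Groth} considered the forgetful functor on the representations of $\Gamma$
in finitely presented $k$-modules, and the group $\cl_k(\Gamma)$ of its
automorphisms that respect tensor products. He asked whether a finitely
presented residually finite group can be recovered in this way. Bridson and
Grunewald \cite{BG} gave examples in which $\Gamma$ has infinite index in
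$\cl_k(\Gamma)$. For our groups the index is uncountable.

\begin{cor}
For every non-zero commutative ring $k$, the group $\cl_k(P)$ has cardinality at
least $2^{\aleph_0}$.
\end{cor}

\begin{proof}
By \cite{Groth}, a profinite equivalence between finitely generated groups
induces an equivalence of their categories of representations, and thus an
isomorphism of the groups $\cl_k$. A residually finite group $\Gamma$ embeds in
$\cl_k(\Gamma)$, as one sees on the regular representations of its finite
quotients. So $\cl_k(P)$ contains a copy of every $\Lambda(A)$, and therefore
has at least $2^{\aleph_0}$ finitely generated subgroups.
\end{proof}

Our construction depends on a group without finite quotients, and the groups it
produces contain direct products of non-abelian free groups. It says nothing
about the following cases.

\begin{problem}
Can a finitely generated soluble linear group have uncountable genus? Can a
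finitely generated subgroup of $\SL_3(\Z)$?
\end{problem}

\end{document}
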